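\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\title{A short proof of the core criterion\\ for $3$-distant convex games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bando, Hirai, Imamura, and Mizutani showed that one inequality decides
whether a $3$-distant convex game has a core allocation. We give a short,
self-contained proof of their theorem. It rests on a small transfer between
two players and needs neither linear programming duality nor induction on
the number of players. The argument also identifies the least core when the
core is empty.
\end{abstract}

\section{Introduction}

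The core of a cooperative game is the set of ways to divide the worth of the
grand coalition so that every coalition receives at least its own worth.
Every convex game has a nonempty core \citep{Shapley1971}. A
\emph{$3$-distant convex} game satisfies the convexity inequality for pairs
of coalitions that differ in at least three players. This slight weakening
is enough to allow an empty core.

\begin{example}
In the three-player majority game, coalitions with at least two members are
worth $1$ and the others are worth $0$. Only complementary sets differ in
three players, and their worths add up to $1$, so the game is $3$-distant
convex. Under any division of the unit, the three pairs receive $2$ in total
while demanding $3$. The largest shortfall is smallest at the equal split,
where all three pairs fall short by $1/3$.
\end{example}

\citet{BHIM2026a} proved that the coalitions that omit exactly one player are
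the only obstruction to a nonempty core, provided that the grand coalition
can pay every player her individual worth. We reprove their theorem by
showing that the example is typical. Suppose that the core is empty. Make the
largest shortfall as small as possible, let as few coalitions as possible
suffer it, and take a largest such coalition. Exchanging any member for any
outsider turns out to give another such coalition. Hence all coalitions of
that size suffer the largest shortfall, and the theorem follows by adding up
their shortfalls.

After a discussion of earlier work, Section~\ref{sec:model} fixes the
notation. Section~\ref{sec:main} contains the proof and a consequence for the
least core, and Section~\ref{sec:conclusion} offers closing comments.

\subsection{Related literature}

The notion of $k$-distant submodularity is due to \citet{Mizutani2024}.
\citet{BHIM2026a} give two proofs of the core criterion. The first passes to
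the dual linear program of \citet{Bondareva1963} and \citet{Shapley1967} and
uncrosses an optimal solution as in \citet{Mizutani2024}. It then excludes
coalitions of intermediate size from the support by a weighted count, and
singletons by two further modifications of the solution. The second is an
induction on the number of players, with three cases and nine lemmas, and it
also yields an algorithm. A companion paper \citep{BHIM2026b} determines when
a given marginal worth vector of a $3$-distant convex game lies in the core.

Our tools come from the classical theory of the kernel. The extremal choice
and the transfer are those used to show that the nucleolus of
\citet{Schmeidler1969} lies in the kernel of \citet{DavisMaschler1965}. The
closest precedent is \citet{MPS1972}, who study the kernel of a convex game by
taking unions and intersections of coalitions of maximal excess.
\citet{ArinInarra1998} describe the nucleolus of a convex game through
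partitions and their families of complements. What we add is the observation
that, under $3$-distant convexity, these tools force the exchange property
described above. None of the cited results is used in the proof.

\section{Model}\label{sec:model}

A \emph{game} $(N,v)$ consists of a player set $N=\{1,\ldots,n\}$ with
$n\ge2$ and a function $v\colon 2^N\to\mathbb{R}$ with $v(\emptyset)=0$. We
keep the standing assumption of \citet{BHIM2026a}, which is plainly necessary
for a core allocation to exist:
\begin{equation}\label{eq:standing}
\sum_{i\in N}v(\{i\})\le v(N).
\end{equation}

For $x\in\mathbb{R}^N$ and $S\subseteq N$, write $x(S)=\sum_{i\in S}x_i$. The
allocation $x$ is \emph{efficient} if $x(N)=v(N)$. The \emph{excess} of $S$
and the \emph{maximal excess} at $x$ are
\[
e(S,x)=v(S)-x(S),\qquad \mu(x)=\max_{S\subseteq N}e(S,x).
\]
The \emph{core} is the set of efficient $x$ with $\mu(x)\le0$.

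\begin{definition}
A game is \emph{$3$-distant convex} if
\begin{equation}\label{eq:convex}
v(S)+v(T)\le v(S\cup T)+v(S\cap T)
\end{equation}
whenever the symmetric difference $S\triangle T$ of $S,T\subseteq N$ has at
least three elements.
\end{definition}

Since $x(S)+x(T)=x(S\cup T)+x(S\cap T)$, inequality \eqref{eq:convex} remains
true with $e(\cdot,x)$ in place of $v$.

\section{Main results}\label{sec:main}

\subsection{The core criterion}

\begin{theorem}[{\citealp[Theorem~1]{BHIM2026a}}]\label{thm:main}
A $3$-distant convex game $(N,v)$ satisfying \eqref{eq:standing} has a
nonempty core if and only if
\begin{equation}\label{eq:criterion}
v(N)\ge\frac{1}{n-1}\sum_{i\in N}v(N\setminus\{i\}).
\end{equation}
\end{theorem}

To prepare for the proof, suppose that the core is empty. The continuous
function $\mu$ attains a minimum $m$ over the efficient allocations. Indeed,
the efficient $y$ with $\mu(y)\le c$ form a compact set, because their
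coordinates have a fixed sum and satisfy $y_i\ge v(\{i\})-c$. As the core is
empty, $m>0$.

Among the minimizers, choose $x$ with the fewest sets $S$ satisfying
$e(S,x)=m$, and call these sets \emph{critical}. Let $k$ be the largest size
of a critical set. Since $\emptyset$ and $N$ have excess $0$, we have
$1\le k\le n-1$.

\begin{lemma}\label{lem:layer}
Every set of $k$ players is critical, and $k\in\{1,n-1\}$.
\end{lemma}

\begin{proof}
Let $T$ be any critical set of size $k$. Then
\begin{equation}\label{eq:close}
|S\triangle T|\le2\quad\text{for every critical set }S\not\subseteq T.
\end{equation}
Otherwise \eqref{eq:convex} would give
$e(S\cup T,x)\ge 2m-e(S\cap T,x)\ge m$, and $S\cup T$ would be a critical set
of size greater than $k$.

Take any $i\in T$ and $j\notin T$. We claim that some critical set $S$
contains $j$ but not $i$. If not, transfer a small amount $\varepsilon>0$ from
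$j$ to $i$. The excess rises only for sets containing $j$ but not $i$. None of
these is critical, so their excesses stay below $m$ when $\varepsilon$ is
small enough. The excess of $T$ drops below $m$. Thus the new allocation is
efficient, has no excess above $m$, and has fewer sets of excess $m$. This
contradicts the choice of $x$.

For this $S$ we have $i,j\in S\triangle T$, so \eqref{eq:close} forces
$S=(T\setminus\{i\})\cup\{j\}$. Hence a critical set of size $k$ stays
critical when any member is exchanged for any outsider. Repeated exchanges
reach every set of size $k$, so all of these sets are critical.

Finally, if $2\le k\le n-2$, then exchanging two members of $T$ for two
outsiders gives a critical set $S\not\subseteq T$ with $|S\triangle T|=4$,
contrary to \eqref{eq:close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $D=\sum_{i\in N}v(N\setminus\{i\})-(n-1)v(N)$, so that
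\eqref{eq:criterion} reads $D\le0$. Every efficient allocation $y$ satisfies
\begin{equation}\label{eq:sum}
\sum_{i\in N}e(N\setminus\{i\},y)=D.
\end{equation}
If the core is nonempty, taking $y$ in the core gives $D\le0$.

If the core is empty, take $x$, $m$, and $k$ as above. The singletons cannot
all be critical, since $\sum_{i\in N}e(\{i\},x)\le0$ by \eqref{eq:standing}.
By Lemma~\ref{lem:layer}, therefore, $k=n-1$ and every $N\setminus\{i\}$ is
critical. Now \eqref{eq:sum} gives $D=nm>0$.
\end{proof}

\subsection{The least core}

The \emph{least core} \citep{MPS1979} consists of the efficient allocations
that minimize the largest excess over the sets $S\ne\emptyset,N$.
\citet{BHIM2026a} list it as a topic for further study. They also observe that
the equal allocation of nonseparable costs, or \emph{EANSC value}
\citep{Moulin1985}, can lie outside a nonempty core. In our notation this
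value is
\[
z_i=v(N)-v(N\setminus\{i\})+\frac{D}{n}\qquad(i\in N).
\]
Its link with maximal excesses at the coalitions of size $n-1$ is known
\citep{DriessenFunaki1991}, and with the proof above it gives the following.

\begin{corollary}
If a $3$-distant convex game satisfying \eqref{eq:standing} has an empty core,
then its least core is $\{z\}$.
\end{corollary}

\begin{proof}
Every efficient $y$ has $\mu(y)>0$, while $\emptyset$ and $N$ have excess $0$.
So the least core is the nonempty set of efficient $y$ with $\mu(y)=m=D/n$.
For such a $y$, each of the $n$ terms in \eqref{eq:sum} is at most $D/n$, and
hence equal to $D/n$. Since
$e(N\setminus\{i\},y)=v(N\setminus\{i\})-v(N)+y_i$, this means that $y=z$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The core criterion for $3$-distant convex games follows from one application
of the convexity inequality and one transfer between two players. The proof
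establishes existence only; for computing a core allocation in strongly
polynomial time, see the separate algorithmic result of
\citet[Theorem~2]{BHIM2026a}. The argument also leaves open the description
of the least core when the core is nonempty, since it uses $m>0$ to keep
$\emptyset$ and $N$ below the maximal excess.

\end{document}
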